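\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\dissip}{\mathsf{D}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
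\DeclareMathOperator*{\essinf}{ess\,inf}

\title[The metric PL inequality for Coulomb discrepancies]{A short proof of the metric PL inequality for Coulomb discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the metric Polyak--\L{}ojasiewicz (PL) inequality of Chodron de Courcel and Rosenzweig for the Coulomb discrepancy on the flat torus. It covers every dimension, every bounded target and every source of finite energy, with the same constant.

First, we show that the deficit in the underlying cubic inequality is the integral of a square along the diffusion $\partial_t\rho=-\Delta(1/\rho)$. This replaces a penalized extremal problem and its regularity theory by one differentiation.

Second, we pass from bounded to singular sources by a single proximal step, so that the Wasserstein gradient flow never has to be constructed.

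Finally, in a section on which the short proof does not depend, we find the optimal constant $\frac{2(d+2)}{3d}$ for the uniform target and obtain a PL inequality for every bounded, uniformly positive target.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting and variational structure}

Let $\T^d=\R^d/\Z^d$, and fix a target density $\mu\in\Pc(\T^d)\cap L^\infty(\T^d)$. Throughout,
\[
m:=\essinf\mu,\qquad M:=\esssup\mu,\qquad \alpha:=\frac{d-1}{d},
\]
and integrals are over $\T^d$, against Lebesgue measure, unless indicated otherwise. For signed measures $a,b$ of total mass zero, the $\dot H^{-1}$ inner product is
\[
\langle a,b\rangle:=\sum_{k\in\Z^d\setminus\{0\}}\lambda_k^{-1}\,\overline{\widehat a_k}\,\widehat b_k,
\qquad \lambda_k:=4\pi^2|k|^2 .
\]
The Coulomb discrepancy, or squared Maximum Mean Discrepancy, of a source $\rho\in\Pc(\T^d)$ is
\[
F(\rho):=\tfrac12\|\rho-\mu\|_{\dot H^{-1}}^2\in[0,\infty].
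\]
Let $h_\rho$ be the mean-zero solution of $-\Delta h_\rho=\rho-\mu$, so that $2F(\rho)=\int|\nabla h_\rho|^2$. The Wasserstein gradient flow of $F$ is $\partial_t\rho=\dv(\rho\nabla h_\rho)$. The rate at which it lowers $F$ is measured by the dissipation and by the descending slope,
\[
\dissip(\rho\mid\mu):=\int|\nabla h_\rho|^2\,d\rho,
\qquad
|\partial F|(\rho):=\limsup_{\eta\to\rho\text{ in }W_2}\frac{(F(\rho)-F(\eta))_+}{W_2(\rho,\eta)} .
\]
We use the first only when $h_\rho\in C^1$. The second makes sense whenever $F(\rho)<\infty$. A PL inequality bounds $\dissip$, or $|\partial F|^2$, from below by a multiple of $F$. The difficulty is that $\rho$ may vanish where $|\nabla h_\rho|$ is large.

\subsection{Literature review}

Boufad\`ene and Vialard \cite{BV25} obtained a PL inequality whose constant is a lower bound for the source. Chizat, Colombo, Colombo, and Fern\'andez-Real \cite{CCCFR26} proved exponential convergence of the flow to uniformly positive targets, allowing vacuum in the initial density. An inequality valid for all sources was established by Chodron de Courcel and Rosenzweig \cite[Theorem~1.3 and Corollary~1.4]{CR26}. This is the result that we reprove, and theirs is the only earlier proof that we know of. The other theorems of \cite{CR26} are neither used nor reproved here.

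Their argument has two parts. The first is the cubic inequality
\begin{equation}\label{eq:cubic-intro}
\int\Delta u\,|\nabla u|^2\le\alpha\int|\nabla u|^2\qquad\text{if }\Delta u\le1 .
\end{equation}
They prove it by contradiction: they add a two-sided barrier, construct a maximizer, derive a nonlocal Euler equation, bootstrap the maximizer to $C^\infty$, and evaluate the equation at a point of least density. The second part extends the estimate to singular sources. It rests on their Cauchy theory for measure data, including ultracontractivity, compactness of approximate solutions, and an energy inequality up to the initial time.

We keep from \cite{CR26} the reduction to \eqref{eq:cubic-intro}, the first-variation formulas of Lemma~\ref{lem:variation}, the use of the trace inequality for the Hessian, and the Taylor expansion behind Corollary~\ref{cor:integral}. Our other tools also have a history. Proving an inequality by monotonicity along a diffusion goes back to Bakry and \'Emery \cite{BE85}, and Carlen, Carrillo, and Loss \cite{CCL10} used fast diffusion in this way for Coulomb energies. Our flow is an ultrafast diffusion in the sense of \cite{IPS19}, and the square that it dissipates is the one in Weinberger's $P$-function argument \cite{Wei71}. Testing a proximal step \cite{JKO98} with the heat flow is the flow interchange technique of \cite{MMS09}, which was applied to $F$ in \cite{BV25}. Differentiating in the step size is De~Giorgi's variational interpolation \cite[Section~3.1]{AGS08}; see \cite{DMP24} for its use with PL inequalities.

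\subsection{Our contributions}

We replace both parts of the original argument, and then add a refinement.

\begin{enumerate}
\item \textbf{A monotonicity formula.} Along $\partial_tu=(1-\Delta u)^{-1}$, the deficit in \eqref{eq:cubic-intro} decreases to zero, and its derivative is minus the integral of a square. The only input is the classical solvability of a scalar, uniformly parabolic equation with smooth data.

\item \textbf{One proximal step.} A minimizer of $F+W_2^2(\rho,\cdot)/2\tau$ has a bounded density, however singular $\rho$ is. Any PL inequality for bounded sources therefore passes to the slope with no loss in the constant.

\item \textbf{Sharper constants.} Two further arguments give the optimal constant for the uniform target and remove the restriction on $M/m$.
\end{enumerate}

The first two items prove the following statements of \cite{CR26}.

\begin{thm}[Metric PL inequality]\label{thm:main}
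Let $d\ge1$ and $\mu\in\Pc(\T^d)\cap L^\infty(\T^d)$. For every $\rho\in\Pc(\T^d)$ with $F(\rho)<\infty$,
\begin{equation}\label{eq:main}
|\partial F|^2(\rho)\ge2\Big(m-\frac{d-1}{d}M\Big)F(\rho).
\end{equation}
The constant is positive if $d=1$ and $m>0$, or if $d\ge2$, $m>0$ and $M/m<d/(d-1)$.
\end{thm}

\begin{cor}[Integral PL inequality]\label{cor:integral}
If in addition $h_\rho$ has a $C^1$ representative, for instance if $\rho\in L^p$ with $p>d$, then
\[
\dissip(\rho\mid\mu)\ge|\partial F|^2(\rho)\ge2\Big(m-\frac{d-1}{d}M\Big)F(\rho).
\]
The constant equals $2/d$ for $\mu\equiv1$, and is at least $\frac2d(1-(2d-1)\varepsilon)$ when $\|\mu-1\|_{L^\infty}\le\varepsilon$.
\end{cor}

The third item addresses the questions on sharp torus PL constants in \cite[Section~7]{CR26}.

\begin{thm}[Sharp constant and general targets]\label{thm:sharp}
Under the assumptions of Theorem~\ref{thm:main}, one has $|\partial F|^2(\rho)\ge2\kappa_*F(\rho)$ with
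\[
\kappa_*:=\max\Big\{m-\frac{2(d-1)}{3d}M,\ \frac{d+2}{3d}\,\frac{m^3}{M^2}\Big\}.
\]
In particular, $\kappa_*>0$ whenever $m>0$. For $\mu\equiv1$, the constant $2\kappa_*=\frac{2(d+2)}{3d}$ is optimal.
\end{thm}

\subsection{Organization of the paper}

Section~\ref{sec:flow} treats bounded sources, and Section~\ref{sec:slope} treats sources of finite energy. These two sections contain the whole proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:integral}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}, and Section~\ref{sec:open} mentions a remaining question.

\section{Bounded sources via a monotonicity formula}\label{sec:flow}

In this section, we prove \eqref{eq:cubic-intro} and deduce the PL inequality for bounded sources. Let $\Xc$ be the space of $u\in H^2(\T^d)$ with $\Delta u\in L^\infty$, taken modulo constants. By the Calder\'on--Zygmund and Sobolev inequalities, $\Xc\subset W^{2,p}\cap C^1$ for every $p<\infty$. We write $P_t:=e^{t\Delta}$ and
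\[
\Ec(u):=\int|\nabla u|^2,\qquad \Cc(u):=\int\Delta u\,|\nabla u|^2 .
\]

\subsection{Preliminaries}

We need the first variations of these two functionals.

\begin{lemma}\label{lem:variation}
For smooth $u$ and $v$,
\[
\delta\Ec[u](v)=-2\int v\,\Delta u,\qquad
\delta\Cc[u](v)=2\int v\,\big(|D^2u|^2-(\Delta u)^2\big).
\]
\end{lemma}

\begin{proof}
The first formula is an integration by parts. For the second,
\[
\delta\Cc[u](v)=\int\big(\Delta v\,|\nabla u|^2+2\Delta u\,\nabla u\cdot\nabla v\big)
=\int v\,\big(\Delta|\nabla u|^2-2\dv(\Delta u\,\nabla u)\big).
\]
Now use $\Delta|\nabla u|^2=2|D^2u|^2+2\nabla u\cdot\nabla\Delta u$ and $\dv(\Delta u\,\nabla u)=(\Delta u)^2+\nabla u\cdot\nabla\Delta u$.
\end{proof}

We also use a textbook fact on quasilinear parabolic equations; see \cite[Chapter~15, \S9]{Tay11} or \cite[Chapter~V]{LSU68}.

\begin{quote}
\emph{If $a\in C^\infty(\R)$ lies between two positive constants and $\rho_0\in C^\infty(\T^d)$, then the equation $\partial_t\rho=\dv(a(\rho)\nabla\rho)$ has a solution in $C^\infty([0,\infty)\times\T^d)$ with initial datum $\rho_0$, and $\min\rho_0\le\rho\le\max\rho_0$.}
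\end{quote}

\subsection{The cubic inequality}

We deform $u$ with velocity $1/(1-\Delta u)$. This velocity is positive, and its product with $\Delta u\,(1-\Delta u)$ has mean zero. These two properties give the monotonicity.

\begin{prop}[Cubic inequality]\label{prop:cubic}
If $u\in\Xc$ and $\Delta u\le N$ with $N>0$, then $\Cc(u)\le\alpha N\Ec(u)$.
\end{prop}

\begin{proof}
\step{Step 1: the flow.}
By homogeneity, we may take $N=1$. For $r>0$, the function $P_ru$ is smooth and $1-\Delta P_ru=P_r(1-\Delta u)>0$. As $r\downarrow0$, $\nabla P_ru\to\nabla u$ uniformly and $\Delta P_ru\to\Delta u$ in $L^1$. We may thus assume that $u$ is smooth and $\rho_0:=1-\Delta u>0$. Put $b:=\max\rho_0\ge1$.

Applying the fact above with $a(s)=s^{-2}$ on $[\min\rho_0,b]$, we get a smooth global solution of $\partial_t\rho=-\Delta(1/\rho)$ with $0<\rho_t\le b$. Set $u_t:=u+\int_0^t\rho_s^{-1}\,ds$. Then
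\[
\partial_tu_t=\frac1{\rho_t},\qquad \rho_t=1-\Delta u_t .
\]

\step{Step 2: monotonicity.}
Let $S_t:=D^2u_t-\frac1d(\Delta u_t)I$ be the traceless Hessian. Since $|D^2u_t|^2=|S_t|^2+\frac1d(\Delta u_t)^2$,
\[
|D^2u_t|^2-(\Delta u_t)^2+\alpha\Delta u_t=|S_t|^2+\alpha\rho_t\,\Delta u_t .
\]
Lemma~\ref{lem:variation} with $v=1/\rho_t$ therefore gives
\begin{equation}\label{eq:monotone}
\frac{d}{dt}\big(\alpha\Ec(u_t)-\Cc(u_t)\big)
=-2\int\frac{|S_t|^2}{\rho_t}-2\alpha\int\Delta u_t
=-2\int\frac{|S_t|^2}{\rho_t}.
\end{equation}

\step{Step 3: decay.}
From $\rho_t+\Delta u_t=1$ and $\int\Delta u_t=0$, followed by Poincar\'e's inequality,
\[
\frac{d}{dt}\Ec(u_t)=-2\int\frac{\Delta u_t}{\rho_t}=-2\int\frac{(\Delta u_t)^2}{\rho_t}\le-\frac{8\pi^2}{b}\Ec(u_t).
\]
Hence $\Ec(u_t)\to0$ and $|\Cc(u_t)|\le b\,\Ec(u_t)\to0$ as $t\to\infty$. Integrating \eqref{eq:monotone}, we find
\[
\alpha\Ec(u)-\Cc(u)=2\int_0^\infty\!\!\int\frac{|S_t|^2}{\rho_t}\,dx\,dt\ge0 .\qedhere
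\]
\end{proof}

If $\rho$ is a bounded probability density, then $h:=h_\rho$ lies in $\Xc$ and $\Delta h=\mu-\rho\le M$. Consequently,
\begin{equation}\label{eq:bounded}
\dissip(\rho\mid\mu)=\int\mu|\nabla h|^2-\Cc(h)\ge(m-\alpha M)\,\Ec(h)=2(m-\alpha M)F(\rho).
\end{equation}

\section{Finite-energy sources via one proximal step}\label{sec:slope}

We now pass from \eqref{eq:bounded} to the slope. We first show that a proximal step produces a bounded density, and then differentiate in the step size.

Two elementary facts are used. By Fatou's lemma, $F$ is lower semicontinuous on the compact space $(\Pc(\T^d),W_2)$. Also, if $\eta$ and $\nu$ have finite energy and $h_\eta$ is continuous, then
\begin{equation}\label{eq:pairing}
\langle\eta-\mu,\eta-\nu\rangle=\int h_\eta\,d(\eta-\nu).
\end{equation}
To see this, integrate the Fourier series of $P_th_\eta$ against $\eta-\nu$ and let $t\downarrow0$.

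\subsection{Regularity of the proximal step}

Fix $\rho$ with $F(\rho)<\infty$. For $\tau>0$, define
\begin{equation}\label{eq:prox}
\phi(\tau):=\min_{\eta\in\Pc(\T^d)}\Big\{F(\eta)+\frac{W_2^2(\rho,\eta)}{2\tau}\Big\}\in[0,F(\rho)].
\end{equation}
The minimum is attained by compactness.

\begin{lemma}\label{lem:prox}
Let $\eta$ be a minimizer in \eqref{eq:prox}, and let $W:=W_2(\rho,\eta)$. Then $\eta$ has a density, $\eta\le\mu+d/\tau$ almost everywhere, and $\dissip(\eta\mid\mu)\le W^2/\tau^2$.
\end{lemma}

\begin{proof}
Let $\nu\in\Pc(\T^d)$ have finite energy. Compare $\eta$ with $(1-\theta)\eta+\theta\nu$ and let $\theta\downarrow0$. As $F$ is quadratic and $W_2^2(\rho,\cdot)$ is convex under mixtures, we get
\begin{equation}\label{eq:optimality}
\langle\eta-\mu,\eta-\nu\rangle\le\frac{W_2^2(\rho,\nu)-W^2}{2\tau}.
\end{equation}
We make two choices of $\nu$.

\step{Step 1: diffusing part of the mass.}
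For a Borel set $A$ and $t>0$, put $\sigma:=\indic_A\eta$ and $\nu:=\eta-\sigma+P_t\sigma$. Let $(X,Y)$ be an optimal coupling of $\rho$ and $\eta$, and write $Y=X+V$ with $V\in\R^d$ of minimal length. If $Z$ is an independent standard Gaussian vector, then $Y+\sqrt{2t}\,\indic_A(Y)Z$ has law $\nu$. Hence
\[
W_2^2(\rho,\nu)\le\mathbb E\big|V+\sqrt{2t}\,\indic_A(Y)Z\big|^2=W^2+2d\,t\,\eta(A).
\]
If $A=\T^d$ or $\eta\in L^2$, then $\nu$ has finite energy, and \eqref{eq:optimality} yields
\begin{equation}\label{eq:fourier}
\sum_{k\ne0}q_k(t)\operatorname{Re}\Big(\overline{(\widehat\eta_k-\widehat\mu_k)}\,\widehat\sigma_k\Big)\le\frac d\tau\,\eta(A),
\qquad q_k(t):=\frac{1-e^{-t\lambda_k}}{t\lambda_k}.
\end{equation}
Here $0<q_k(t)<1$, and $q_k(t)\to1$ as $t\downarrow0$.

Take first $A=\T^d$. Since $2\operatorname{Re}(\overline{(a-b)}\,a)\ge|a|^2-|b|^2$, we have $\sum_{k\ne0}q_k(t)|\widehat\eta_k|^2\le\|\mu\|_{L^2}^2+2d/\tau$. By Fatou's lemma, $\eta\in L^2$. Thus \eqref{eq:fourier} holds for every $A$. Letting $t\downarrow0$ and using Parseval's identity, we obtain
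\[
\int_A\eta\,\Big(\eta-\mu-\frac d\tau\Big)\le0 .
\]
The choice $A=\{\eta>\mu+d/\tau\}$ shows that this set is null. In particular, $h_\eta\in C^1$.

\step{Step 2: transporting the mass.}
Let $\xi$ be a smooth vector field and $\nu:=(\mathrm{id}-t\xi)_\#\eta$. For small $t>0$, the map $\mathrm{id}-t\xi$ is a diffeomorphism, so $\nu$ has a bounded density. Moreover, $W_2(\rho,\nu)\le W+t\|\xi\|_{L^2(\eta)}$. Insert \eqref{eq:pairing} in \eqref{eq:optimality}, divide by $t$, and let $t\downarrow0$:
\[
\int\nabla h_\eta\cdot\xi\,d\eta\le\frac W\tau\|\xi\|_{L^2(\eta)} .
\]
Letting $\xi\to\nabla h_\eta$ uniformly gives $\dissip(\eta\mid\mu)\le W^2/\tau^2$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:integral}}{Proof of the main results}}

The lemma allows us to apply \eqref{eq:bounded} at each proximal point. We state the consequence for a general constant.

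\begin{prop}[From bounded sources to the slope]\label{prop:transfer}
Let $\kappa>0$, and suppose that $\dissip(\eta\mid\mu)\ge2\kappa F(\eta)$ for every bounded probability density $\eta$. Then $|\partial F|^2(\rho)\ge2\kappa F(\rho)$ for every $\rho$ of finite energy.
\end{prop}

\begin{proof}
We may assume $F(\rho)>0$. For each $\tau$, choose a minimizer $\eta_\tau$ in \eqref{eq:prox} and set $W_\tau:=W_2(\rho,\eta_\tau)$. The function $\phi$ is finite and concave in $1/\tau$, hence locally Lipschitz on $(0,\infty)$. It is touched from above at $\tau$ by $r\mapsto F(\eta_\tau)+W_\tau^2/2r$, so $\phi'(\tau)=-W_\tau^2/2\tau^2$ wherever the derivative exists. By Lemma~\ref{lem:prox}, for almost every $\tau$,
\[
\frac{d}{d\tau}\big[(1+\kappa\tau)\phi(\tau)\big]
=\kappa F(\eta_\tau)-\frac{W_\tau^2}{2\tau^2}
\le\kappa F(\eta_\tau)-\frac12\dissip(\eta_\tau\mid\mu)\le0 .
\]
Since $\phi\le F(\rho)$, it follows that $\phi(\tau)\le F(\rho)/(1+\kappa\tau)$ for all $\tau>0$. In particular, $\eta_\tau\ne\rho$. The arithmetic--geometric mean inequality now gives
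\[
\frac{F(\rho)-F(\eta_\tau)}{W_\tau}
=\frac{F(\rho)-\phi(\tau)}{W_\tau}+\frac{W_\tau}{2\tau}
\ge\Big(\frac{2(F(\rho)-\phi(\tau))}{\tau}\Big)^{1/2}
\ge\Big(\frac{2\kappa F(\rho)}{1+\kappa\tau}\Big)^{1/2}.
\]
As $W_\tau^2\le2\tau F(\rho)$, we conclude by letting $\tau\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\kappa:=m-\alpha M\le0$, there is nothing to prove. Otherwise, combine \eqref{eq:bounded} with Proposition~\ref{prop:transfer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
Let $h:=h_\rho\in C^1$. By uniform continuity of $\nabla h$, for each $\delta>0$ there is $C_\delta$ such that
\[
h(x)-h(y)\le(|\nabla h(x)|+\delta)\dist(x,y)+C_\delta\dist(x,y)^2\qquad(x,y\in\T^d).
\]
Let $\eta$ have finite energy, and integrate this bound against an optimal coupling of $\rho$ and $\eta$. With the convexity of $F$, \eqref{eq:pairing}, and Cauchy--Schwarz, we get
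\[
F(\rho)-F(\eta)\le\int h\,d(\rho-\eta)\le\big(\dissip(\rho\mid\mu)^{1/2}+\delta\big)W_2(\rho,\eta)+C_\delta W_2^2(\rho,\eta).
\]
Hence $|\partial F|^2(\rho)\le\dissip(\rho\mid\mu)$. If $\rho\in L^p$ with $d<p<\infty$, then $h\in W^{2,p}\subset C^1$. The stated constants follow from $m\ge1-\varepsilon$ and $M\le1+\varepsilon$.
\end{proof}

\section{The sharp constant and general targets}\label{sec:sharp}

The proof of Theorem~\ref{thm:main} is complete, and we turn to Theorem~\ref{thm:sharp}. We first improve the cubic inequality by the factor $2/3$. We then reduce a general target to a constant one. In both arguments we use that a sequence in $\Xc$ with uniformly bounded Laplacians has a subsequence converging in $C^1$, with Laplacians converging weak-$*$. Both $\Ec$ and $\Cc$ converge along such a subsequence. Also, Lemma~\ref{lem:variation} extends to $u,v\in\Xc$ by approximation in $W^{2,3}$.

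\subsection{The sharp cubic inequality}

Here we return to the extremal viewpoint of \cite{CR26}. The gain comes from treating the upper bound on $\Delta u$ as a second variable. No barrier or parabolic theory is needed.

\begin{prop}\label{prop:sharp}
If $u\in\Xc$ and $\Delta u\le N$, then $\Cc(u)\le\frac23\alpha N\Ec(u)$.
\end{prop}

\begin{proof}
Fix $\ell>\frac23\alpha$ and $L>0$. It suffices to show that $J(u,t):=\Cc(u)-\ell t\Ec(u)$ is nonpositive on the convex set
\[
\Kc:=\{(u,t)\in\Xc\times\R:\ -L\le\Delta u\le t\le L\}.
\]
By compactness, $J$ has a maximizer $(u,t)\in\Kc$. Suppose that $J(u,t)>0$, and write $f:=\Delta u$. Then $\Ec(u)>0$. As $\int f=0$, we have $t>0$, and $\{f<t\}$ has positive measure.

The function $Q:=|D^2u|^2-f^2+\ell tf$ has mean zero and lies in every $L^p$ with $p<\infty$. Let $w\in C^1$ solve $\Delta w=Q$, and set
\[
c:=\esssup_{\{f<t\}}w,\qquad z:=(w-c)_+ .
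\]
Thus $f=t$ almost everywhere on $\{z>0\}$. We estimate $\int z$ from both sides.

\step{Step 1: lower bound.}
If $g$ has mean zero and $-L\le g\le s\le L$, we may differentiate $J$ along the segment from $(u,t)$ to $(\Delta^{-1}g,s)$. By Lemma~\ref{lem:variation} and maximality,
\begin{equation}\label{eq:first-order}
\ell(t-s)\Ec(u)\le2\int w\,(f-g).
\end{equation}
Given $\delta>0$, choose $B\subset\{w>c-\delta\}$ of positive measure with $\esssup_Bf<t$. For small $\varepsilon>0$, the pair
\[
s:=t-\varepsilon,\qquad g:=f-r+\frac{\int r}{|B|}\indic_B,\qquad\text{where } r:=(f-s)_+\in[0,\varepsilon],
\]
is admissible. Since $\int(f-g)=0$, we may replace $w$ by $w-c$ in \eqref{eq:first-order}, which gives $\ell\varepsilon\Ec(u)\le2\varepsilon\big(\int z+\delta\big)$. Hence $\int z\ge\frac\ell2\Ec(u)>0$.

\step{Step 2: upper bound.}
On $\{z>0\}$, the inequality $|D^2u|^2\ge f^2/d$ gives $Q\ge(\ell-\alpha)t^2$. Therefore
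\[
t^2\Big(\int z\Big)^2=\Big(\int\nabla z\cdot\nabla u\Big)^2\le\Ec(u)\int|\nabla z|^2=-\Ec(u)\int zQ\le(\alpha-\ell)\,t^2\,\Ec(u)\int z .
\]
So $\int z\le(\alpha-\ell)\Ec(u)$. With Step~1, this forces $\ell\le\frac23\alpha$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:sharp}}{Proof of the sharp inequality}}

To handle a large ratio $M/m$, we project the potential onto the functions with Laplacian at most $m$. This is a classical obstacle problem (see \cite{KS80}), and we include a proof of what we need.

\begin{lemma}\label{lem:obstacle}
Let $h\in\Xc$ with $\Delta h\le M$, and let $0<m\le M$. There is $u\in\Xc$ with $\Delta u\le m$ and $\Ec(u)\ge(m/M)^2\Ec(h)$, such that $\nabla u=\nabla h$ and $\Delta u=\Delta h$ almost everywhere on $\{\Delta u<m\}$.
\end{lemma}

\begin{proof}
Put $L:=\|\Delta h\|_{L^\infty}+1$, and let $u$ minimize $\Ec(u-h)$ subject to $-L\le\Delta u\le m$. Since $(m/M)h$ is a competitor, $\Ec(u-h)^{1/2}\le(1-m/M)\Ec(h)^{1/2}$. The triangle inequality gives the lower bound on $\Ec(u)$.

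Let $w:=u-h$. The first-order condition says that $\Delta u$ maximizes $\int wg$ among mean-zero $g$ with values in $[-L,m]$. By the bathtub principle \cite[Theorem~1.14]{LL01}, there is $c\in\R$ such that $\Delta u=m$ almost everywhere on $\{w>c\}$ and $\Delta u=-L$ almost everywhere on $\{w<c\}$. On the latter set $\Delta w\le-1$, so $z:=(c-w)_+$ satisfies
\[
0\le\int|\nabla z|^2=\int z\,\Delta w\le-\int z .
\]
Hence $z=0$, and $\{\Delta u<m\}\subset\{w=c\}$ up to a null set. The gradient of a Sobolev function vanishes almost everywhere on each level set \cite[Lemma~7.7]{GT01}. Applying this to $w$ and then to $\nabla w$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\rho$ be bounded and $h:=h_\rho$. Using Proposition~\ref{prop:sharp} in \eqref{eq:bounded} gives $\dissip(\rho\mid\mu)\ge2(m-\frac23\alpha M)F(\rho)$. If $m>0$, take $u$ from Lemma~\ref{lem:obstacle}. Since $\rho\ge0$ and $\rho\ge m-\Delta h$,
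\[
\dissip(\rho\mid\mu)\ge\int_{\{\Delta u<m\}}(m-\Delta h)|\nabla h|^2=m\Ec(u)-\Cc(u)
\ge\Big(1-\frac23\alpha\Big)m\,\Ec(u)\ge\frac{d+2}{3d}\,\frac{m^3}{M^2}\,\Ec(h).
\]
Thus $\dissip(\rho\mid\mu)\ge2\kappa_*F(\rho)$ for bounded $\rho$. Proposition~\ref{prop:transfer} gives the slope inequality, the case $\kappa_*=0$ being trivial.

For optimality, let $\mu\equiv1$ and $0<\delta<\frac14$. Let $p$ be the continuous function equal to $r/d$ on $[0,\frac14]$, affine on $[\frac14,\frac14+\delta]$, and zero afterwards. Let $u\in\Xc$ have gradient $p(|x|)x/|x|$ on $(-\frac12,\frac12)^d$. Then $\Delta u=p'+(d-1)p/r\le1$, so $\rho:=1-\Delta u$ is a bounded probability density with $\nabla h_\rho=\nabla u$. An integration by parts in $r$ gives
\[
\frac{\Cc(u)}{\Ec(u)}=\frac23(d-1)\,\frac{\int_0^\infty p^3r^{d-2}\,dr}{\int_0^\infty p^2r^{d-1}\,dr}\longrightarrow\frac23\alpha\qquad(\delta\downarrow0).
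\]
By Corollary~\ref{cor:integral}, $|\partial F|^2(\rho)/F(\rho)\le\dissip(\rho\mid1)/F(\rho)=2\big(1-\Cc(u)/\Ec(u)\big)$, which tends to $\frac{2(d+2)}{3d}$.
\end{proof}

\section{An open problem}\label{sec:open}

\noindent\textbf{Dependence on the density ratio.}\quad
For $d\ge2$, the PL constant cannot be bounded below in terms of $d$ and $m$ alone \cite[Proposition~1.11]{CR26}, so some dependence on $M$ in Theorem~\ref{thm:sharp} is necessary. We do not know the optimal rate at which the constant degenerates as $M/m\to\infty$.

\end{document}
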